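\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\MS}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\ma}{\mathbf{a}}
\newcommand{\mn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
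\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Thm}{Theorem}

\title[L-invariants and solvable base change]{Automorphic L-invariants and solvable base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that automorphic L-invariants of cuspidal representations of GL(2) of parallel weight 2 are compatible with solvable base change.
The number field is arbitrary, the prime may split, be inert or ramify, and no ordinarity or non-vanishing condition is imposed.
This settles Gehrmann's base change conjecture, after correcting its normalization at ramified primes.
As an application we obtain the equality of automorphic and arithmetic L-invariants, and the exceptional zero conjecture, for modular elliptic curves that arise from totally real fields by solvable base change.
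\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Darmon showed in \cite{Da} that the Tate period of an elliptic curve over $\Q$ can be recovered from the cohomology of a $p$-arithmetic group.
By work of Spie\ss, Deppe and Gehrmann (cf.~\cite{Sp}, \cite{De}, \cite{Ge}) his construction applies to every cuspidal representation $\pi$ of $\GL_2$ of parallel weight $2$ over a number field $F$ that is Steinberg at a prime $\p\mid p$.
It attaches an automorphic $\LI$-invariant $\LI_\lambda(\pi,\p)$ to each continuous homomorphism $\lambda\colon F_\p^\ast\to\overline{\Q}_p$.
If $\pi$ belongs to an elliptic curve with Tate period $q$, one expects that $\LI_\lambda(\pi,\p)=\lambda(q)/\ord_\p(q)$ (cf.~\cite{GMS}).

For totally real $F$ this was proven by Spie\ss~and by Gehrmann and Rosso (cf.~\cite{Sp2}, \cite{GR}).
Their proofs rely on Galois representations, together with Shimura curves or $p$-adic families.
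For groups without discrete series there are results under hypotheses on eigenvarieties (see \cite{GR} and \cite{BGW}).
Over a general number field no Galois representation is known to be attached to $\pi$.
One can still ask whether $\LI_\lambda(\pi,\p)$ behaves like the invariant of a motive under field extensions.

In \cite{Ge} Gehrmann conjectured that it does so for abelian extensions $E/F$.
He proved this for the cyclotomic $\lambda$ up to a root of unity.
Among his assumptions are that $\pi$ is $p$-ordinary, that $E/F$ is unramified above $p$ and that certain central $L$-values do not vanish.
For $F=\Q$ and imaginary quadratic $E$ see also \cite{BW}.

We prove that for every number field $F$, every solvable extension $E/F$, every prime $\PP\mid\p$ of $E$ and every continuous homomorphism $\lambda\colon E_\PP^\ast\to\overline{\Q}_p$ we have
$$e(\PP/\p)\cdot\LI_\lambda(\pi_E,\PP)=\LI_{\lambda|F_\p^\ast}(\pi,\p)$$
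(see Theorem \ref{main}).
In other words, $\pi$ and its base change $\pi_E$ have the same $p$-adic period.
In addition, we show that
\begin{itemize}
\item Hypothesis (SNV), on which the main theorems of \cite{Ge} depend, holds over every number field (see Corollary \ref{snv}),
\item automorphic $\LI$-invariants never depend on the sign at infinity (see Theorem \ref{sign}) and
\item automorphic and arithmetic $\LI$-invariants agree for modular elliptic curves that come from a totally real field via a solvable extension of any signature (see Corollary \ref{tate}).
\end{itemize}
We do not prove the last equality for elliptic curves that do not descend to a totally real field.

As in \cite{Ge} we compare leading terms in the factorization $L(\pi_E,s)=\prod_i L(\pi\otimes\eta^i,s)$ attached to a cyclic extension.
There are two obstacles.
First, the $\Z_p$-extensions of $F$ may see only few of the homomorphisms $\lambda$.
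We replace them by finite extensions with auxiliary tame ramification, in the spirit of \cite{MT} and \cite{KN}, and work modulo $p^n$.

Second, the comparison is empty unless all the values $L(\pi\otimes\eta^i,1/2)$ are non-zero.
So we need one twist of finite order, trivial at $\p$, that works for all of them.
Positive proportion results do not suffice for this, and the units of $F$ make characters of finite order sparse.
We construct a family of twists in which the proportion of vanishing values tends to zero.
The construction uses moduli for which the units have small image, an idea of Rohrlich (cf.~\cite{Ro2}), and mollified averages over Galois orbits as in work of Rohrlich and Chinta (cf.~\cite{Ro1}, \cite{Ch}).
The main point is that the variance of these averages is small enough to compensate for the sparseness of the family.
We bound it by equidistribution of Hecke orbits, in the manner of \cite{Ve}.

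The first section provides the auxiliary characters, and the second contains the non-vanishing theorem.
In Section \ref{autL} we recall automorphic $\LI$-invariants and prove the leading term formula that we need.
The base change theorem is proven in Section \ref{bc}, and the last section treats elliptic curves.

\bigskip
\textbf{Notations.}
We fix a prime $p$ and an isomorphism $\C\cong\overline{\Q}_p$.
Let $F$ be a number field with adeles $\A$, ideles $\I$ and set of infinite places $S_\infty$.
Superscripts indicate omitted places.
We write $\ee$ for the standard character of $\A/F$, $\varpi_\q$ for a uniformizer of the local ring $\OO_\q\subseteq F_\q$ and $\No$ for norms.
We put $\ma(t)=\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)$ and $\mn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.
For a squarefree ideal $\fc$, or its set of prime divisors, we put $\mn_\fc=\prod_{\q\mid\fc}\mn(\varpi_\q^{-1})\in\GL_2(\A)$.

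All Hecke characters have finite order.
We call them \emph{even} if they are trivial on $F_\infty^\ast$.
A cuspidal representation $\pi$ of $\GL_2(\A)$ has \emph{weight $2$} if it is cohomological for the trivial coefficient system.
Its central character $\omega$ is then an even Hecke character, and its field of definition $\Q_\pi$ is a number field.
$L$-functions carry no Archimedean factors and are centred at $s=1/2$.

\section{Preliminaries}
\subsection{Two families of characters}
We start with a variant of the moduli used in \cite{Ro2}.

\begin{Lem}\label{moduli}
Let $S$ be a finite set of primes of $F$, put $s=|S|+|S_\infty|$ and fix an integer $k>s$.
For all large $y$ there exist a squarefree ideal $\fc$ and a set $X$ of even Hecke characters of conductor $\fc$ such that
\begin{enumerate}[(a)]
\item $\fc$ has at most $k$ prime factors, and their norms lie between $y^{1/2}$ and $y^2$,
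\item every $\chi\in X$ has order at most $y$ and is trivial on $F_v^\ast$ for $v\in S$,
\item $|X|\geq y^{k-s-1}$ and $\No\fc\leq y^{s+1}|X|$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $c\leq(\log y)^2$ be a positive integer.
By the Siegel--Walfisz theorem for $F$ (cf.~\cite{Go}) there are $\gg y/\log y$ primes $\q$ with $\No\q=cr+1$ for an integer $r\leq y$, uniformly in $c$.
Thus $\gg y\log y$ pairs $(c,r)$ occur.
At most $y$ of them have $r<y/(\log y)^2$.
Hence some $r$ with $y/(\log y)^2\leq r\leq y$ occurs for $k$ different values of $c$.
Let $\fc_0$ be the product of $k$ corresponding primes, so that $\No\fc_0\leq y^{k+1/2}$.

The group $(\OO_F/\fc_0)^\ast$ surjects onto $(\Z/r)^k$, and $\OO_F^\ast$ is generated by $|S_\infty|$ elements.
Therefore, the ray class group modulo $\fc_0$ has at least $r^{k-s}$ characters of order dividing $r$ that are trivial on the primes in $S$.
At least $2^{-k}r^{k-s}\geq y^{k-s-1/2}$ of them have the same conductor $\fc\mid\fc_0$.
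\end{proof}

\begin{Lem}\label{dirichlet}
Let $P$ be a finite set of rational primes.
There is an integer $j\geq1$ with the following property.
For every large prime $R$ there exist a Dirichlet character $\xi$ of order $R$ and squarefree conductor $m$ and, for each $\zeta\in\mu_R$, a quadratic character $\nu_\zeta$ of prime conductor $l_\zeta\nmid m$ such that
\begin{enumerate}[(a)]
\item $ml_\zeta\leq R^j$, and all prime factors of $ml_\zeta$ exceed $R$,
\item $\xi$ and $\nu_\zeta$ are even and equal to $1$ on $P$, and $\xi(l_\zeta)=\zeta$,
\item $|\{u\leq x\mid\xi(u)=1\}|\ll_\varepsilon x^{1+\varepsilon}R^{-1/(4j)}$ for all $x\geq R^{1/4}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Applying Linnik's theorem repeatedly we find primes $m_0,\dots,m_{|P|}$ with $m_i\equiv1\bmod Rm_0\cdots m_{i-1}$ that are bounded by a fixed power of $R$.
The characters of order dividing $R$ modulo their product form an $\mathbb{F}_R$-vector space of dimension $|P|+1$.
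So one of them, $\xi\neq1$, is trivial on $P$.
Let $l_\zeta$ be the least prime with $\xi(l_\zeta)=\zeta$ and $l_\zeta\equiv1\bmod 8R\prod_{l\in P}l$.
Linnik's theorem and quadratic reciprocity give (a) and (b).

Let $H$ be the set of positive integers in (c).
Since $x^{4j}\geq m$, at most $2x^{4j}/R$ integers up to $x^{4j}$ lie in the kernel of $\xi$.
Each of them is a product of $4j$ elements of $H$ in $\ll x^\varepsilon$ ways.
Thus $|H|^{4j}\ll x^{4j+\varepsilon}/R$.
\end{proof}

\subsection{Extending local homomorphisms}
\begin{Lem}\label{extend}
Let $E/F$ be cyclic of degree $\ell$ and put $w=\ell\cdot|\mu(E)|$.
Let $\chi$ be a Hecke character of $F$ whose order is divisible by a prime $R\nmid\ell p(p-1)$.
Let $\p\mid p$ be a prime, $\lambda\colon F_\p^\ast\to w\Z_p$ a continuous homomorphism and $m\geq1$.
There exist a finite set $Q$ of primes, avoiding any given finite set, and a continuous homomorphism $\tilde\lambda\colon\I/F^\ast F_\infty^\ast\to\Z/p^m$ such that
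\begin{enumerate}[(a)]
\item every $\q\in Q$ splits in $E$, and $R$ divides the order of $\chi(\q)$,
\item $\tilde\lambda$ is unramified outside $Q\cup\{\p\}$ and restricts to $\lambda\bmod p^m$ on $F_\p^\ast$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Delta\subseteq F^\ast/F^{\ast p^m}$ be the finite group of classes whose valuations away from $\p$ are divisible by $p^m$.
Put $E_m=E(\mu_{p^m})$ and $L=E_m(\Delta^{1/p^m})$.
The degree of the Galois extension $L/F$ is prime to $R$.
So $L$ is linearly disjoint from the extension of degree $R$ cut out by a power of $\chi$.
By Chebotarev's theorem we can choose $Q$ satisfying (a) such that every element of $\Gal(L/E_m)$ is a Frobenius element above a prime of $Q$.

Suppose that $x\in\Delta$ is a $p^m$-th power in $F_\q$ for all $\q\in Q$.
Then $x$ is a $p^m$-th power in $E_m$.
The kernel of $E^\ast/E^{\ast p^m}\to E_m^\ast/E_m^{\ast p^m}$ is $\HH^1(\Gal(E_m/E),\mu_{p^m})$.
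Since the Galois group is abelian, this group is killed by $\sigma-1$ for every $\sigma\in\Gal(E_m/E)\subseteq(\Z/p^m)^\ast$, and hence by $|\mu(E)|$.
Taking norms to $F$ we get $x^w\in F^{\ast p^m}$.

Now consider the finite $\Z/p^m$-module
$$G=\I\Big/\Big(F^\ast F_\infty^\ast\,\I^{p^m}\prod_{\q\notin Q\cup\{\p\}}\OO_\q^\ast\Big).$$
An element of $F_\p^\ast$ with trivial image in $G$ agrees up to a $p^m$-th power with an $x$ as above.
So $\lambda\bmod p^m$ factors through the image of $F_\p^\ast$ in $G$.
It extends to $G$ because $\Z/p^m$ is self-injective.
\end{proof}

\section{Simultaneous non-vanishing}
Let $\pi$ be a cuspidal representation of weight $2$.
We write
$$L(\pi,s)=\sum_\fn\alpha(\fn)\No\fn^{-s}\quad\text{and}\quad L(\pi,s)^{-1}=\sum_\fn\beta(\fn)\No\fn^{-s}.$$
The adjoint lift of \cite{GJ} and Rankin--Selberg theory give
\begin{equation}\label{fourth}
\sum_{\No\fn\leq x}\big(|\alpha(\fn)|^4+|\beta(\fn)|^4\big)\ll x^{1+\varepsilon}.
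\end{equation}
Implied constants may depend on $F$, $\pi$ and $\varepsilon$.
As a function on ideals, a Hecke character vanishes on the ideals that are not prime to its conductor.

\subsection{Mean square estimates}
Let $\fc$ be a squarefree ideal of norm $q$.
In this subsection $\chi$ runs through all even Hecke characters of conductor $\fc$.

\begin{Lem}\label{short}
For all complex numbers $b(\fn)$ we have
$$\sum_\chi\Big|\sum_{\No\fn\leq q}b(\fn)\chi(\fn)\Big|^2\ll q\sum_{\No\fn\leq q}|b(\fn)|^2.$$
\end{Lem}
\begin{proof}
We may restrict to ideals $\fn$ in the class of $\fa^{-1}$, where $\fa$ is integral and prime to $\fc$.
Choose a generator $x$ of $\fa\fn$ all of whose conjugates are $\ll(q\No\fa)^{1/[F:\Q]}$.
Non-zero elements of $\fa\fc$ have norm at least $q\No\fa$.
So each residue class modulo $\fc$ contains $O(1)$ of these generators.
The map $x\mapsto\chi((x))$ is a character of $(\OO_F/\fc)^\ast$, and each such character arises from $O(1)$ of the $\chi$.
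Now use orthogonality.
\end{proof}

The next estimate allows sums that are longer than $q$.
Let $\ff$ be a squarefree ideal such that $\fc$, $\ff$ and the product of the conductor of $\pi$ with the different are pairwise coprime.
We assume that $\prod_{\q\mid\fc}\frac{\No\q+1}{\No\q-1}\leq2$.
Let $K=\sum_\theta c_\theta\theta$ be a linear combination of even Hecke characters of conductor $\ff$ with pairwise distinct squares, and put $\|K\|^2=\sum|c_\theta|^2$.

\begin{Pro}\label{long}
There is a constant $C>0$, depending only on $F$, with the following property.
Suppose that $\No\ff\leq Z$ and that $\No\q\leq Z$ for all $\q\mid\fc$.
For every smooth function $V$ supported in $[1,4]$ and $1\leq N\leq qZ$ we have
$$\sum_\chi\Big|\sum_\fn\frac{\alpha(\fn)K(\fn)\chi(\fn)}{\No\fn^{1/2}}V\Big(\frac{\No\fn}{N}\Big)\Big|^2\ll q\,\|K\|^2\big(1+Z^CN^{-1/5}\big).$$
The implied constant depends on $V$ only through bounds for finitely many derivatives.
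\end{Pro}
\begin{proof}
\emph{Step 1: an automorphic form.}
Fix a non-zero smooth function $W_1\geq0$ on $F_\infty^\ast/\R_{>0}$ with compact support and put $W_\infty(t)=V(|t|)W_1(t)$.
Let $\varphi_0\in\pi$ be the cusp form that is the normalized new vector at all finite places and has Kirillov function $W_\infty$ at infinity.
Smooth compactly supported functions embed continuously into the Kirillov model.
Hence $\varphi_0$ and each of its Archimedean derivatives are bounded in terms of finitely many derivatives of $V$.

Let $\varphi_\theta\in\pi$ arise from $\varphi_0$ by replacing the Kirillov function at each $v\mid\ff$ by $\theta_v^{-1}\one_{\OO_v^\ast}$.
This is achieved by applying $\sum_{x\in(\OO_F/v)^\ast}\theta_v(x)\mn(x/\varpi_v)$ and dividing by a Gauss sum.
The invariant norm on the Kirillov model is the $L^2$-norm, so $\|\varphi_\theta\|_2\leq\|\varphi_0\|_2$.
Let $\mathsf{d}$ be an idele that generates the different and equals $1$ at all places not dividing it.
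We put
$$\varphi(g)=\sum_\theta c_\theta\,\theta(\mathsf{d}\det g)\,\varphi_\theta(g)\quad\text{and}\quad f=|\varphi|^2.$$
These are functions on $\mathcal{X}=\GL_2(F)\R_{>0}\backslash\GL_2(\A)$, which we give volume one.
The summands of $\varphi$ have distinct central characters, and there are $O(Z)$ of them.
Therefore
\begin{equation}\label{norms}
\int_{\mathcal{X}}f\ll\|K\|^2\quad\text{and}\quad\|Df\|_\infty\ll_D Z^{3}\|K\|^2
\end{equation}
for every $D$ in the enveloping algebra.
Moreover, $f$ is spherical at the primes dividing $\fc$, and its level divides a fixed multiple of $\ff^2$.

\emph{Step 2: Bessel's inequality.}
The Fourier expansion of $\varphi$ reads
$$\varphi(\ma(t/\mathsf{d})\mn_\fc)=\sum_{x\in F^\ast}W(xt),\qquad W(t)=W_\infty(t_\infty)\frac{\alpha(\mathfrak{t})K(\mathfrak{t})}{\No\mathfrak{t}^{1/2}}\prod_{\q\mid\fc}\ee(t_\q/\varpi_\q).$$
Here $\mathfrak{t}$ is the ideal of $t$, and $W(t)=0$ unless $\mathfrak{t}$ is integral.
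Let $J$ be the compact set of idele classes of absolute value $1/N$, with its invariant probability measure.
We multiply by $\chi(t)$, integrate over $J$ and unfold.
The result is the inner sum of the proposition, multiplied by a fixed positive constant and by a normalized Gauss sum of absolute value $q^{1/2}/|(\OO_F/\fc)^\ast|\geq q^{-1/2}$.
By Bessel's inequality the left hand side of the proposition is
\begin{equation}\label{bessel}
\ll q\int_Jf(\ma(t/\mathsf{d})\mn_\fc)\,dt.
\end{equation}

\emph{Step 3: equidistribution.}
Our assumptions allow us to choose a divisor $\fb\mid\fc$ with $N/Z\leq\No\fb\leq N$.
Put $b=\prod_{\q\mid\fb}\varpi_\q$ and let $T_\fb$ be the Hecke operator, normalized by $T_\fb1=1$.
For $u\in\OO_\q^\ast$ we have
$$\ma(u)\mn(\varpi_\q^{-1})=\ma(\varpi_\q)^{-1}\begin{pmatrix}\varpi_\q&u\\0&1\end{pmatrix}\ma(u).$$
Replace $t$ by $tu$ and average over $u\in\prod_{\q\mid\fb}\OO_\q^\ast$.
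This produces at least half of the cosets that define $T_\fb$.
Since $f\geq0$, the integral in \eqref{bessel} is at most
$$2\int_J(T_\fb f)(g_t)\,dt,\qquad g_t=\ma(t/(b\mathsf{d}))\,\mn_{\fc/\fb}.$$
Write $f=f_0+f_1$, where $f_0$ is the orthogonal projection of $f$ to the functions that factor through the determinant.
As $\det g_t$ runs through all of $\I/F^\ast\R_{>0}$, the contribution of $f_0$ is $2\int_{\mathcal{X}}f\ll\|K\|^2$.

On the orthogonal complement of these functions $T_\fb$ has norm at most $\prod_{\q\mid\fb}2\No\q^{-1/4}\ll\No\fb^{-1/5}$.
This follows from the spectral decomposition and the bound of \cite{GJ} for Satake parameters.
The element $g_t$ has the form $\mn(x)\ma(t')$ with $Z^{-1}\ll|t'|\ll1$, so its height in the cusps is $O(Z)$.
The Sobolev inequality on $\mathcal{X}$ has constants that are polynomial in the height and the level (see \cite{MV}, Section 2.4).
It gives
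$$|(T_\fb f_1)(g_t)|\ll Z^{O(1)}\sum_D\|T_\fb Df_1\|_2\ll Z^{O(1)}N^{-1/5}\|K\|^2,$$
where $D$ runs through a fixed finite set and we used \eqref{norms}.
\end{proof}

\subsection{Averages over Galois orbits}
The algebraicity theorem for critical values over arbitrary number fields (see \cite{Hi} or \cite{Ra}) implies that
\begin{equation}\label{conj}
L(\pi\otimes\psi,1/2)=0\iff L(\pi\otimes\psi^\sigma,1/2)=0
\end{equation}
for every Hecke character $\psi$ and every $\sigma\in\operatorname{Aut}(\C/\Q_\pi)$.

\begin{Thm}[Simultaneous non-vanishing]\label{nonvan}
Let $\pi_1,\dots,\pi_t$ be cuspidal representations of weight $2$ over $F$ and $S$ a finite set of primes.
For every sufficiently large prime $R$ there is an even Hecke character $\psi$ of order divisible by $R$ such that $\psi_v=1$ for all $v\in S$ and $L(\pi_i\otimes\psi,1/2)\neq0$ for all $i$.
\end{Thm}
\begin{proof}
\emph{Step 1: the family.}
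Put $n=[F:\Q]$.
We apply Lemma \ref{dirichlet} to the primes below $S$ and define
$$\theta_{a,\zeta}=(\xi^a\nu_\zeta)\circ\No_{F/\Q}\qquad(a\in\mathbb{F}_R^\ast,\ \zeta\in\mu_R).$$
For large $R$ and fixed $\zeta$ these characters have distinct squares and conductor $\ff_\zeta=ml_\zeta\OO_F$.
With $C$ as in Proposition \ref{long} and $s$ as in Lemma \ref{moduli} we put
$$A=R^{1/4},\qquad Z=R^{jn+1},\qquad N_0=AZ^{5C},\qquad y=R^{1/(18j(s+1))}.$$
Choose $k$, independent of $R$, such that $y^{k-s-1}\geq Z^{5C+1}$.
Let $\fc$ and $X$ be as in Lemma \ref{moduli} and $q=\No\fc$.
Note that $q\gg|X|$.
For large $R$ we thus have
\begin{equation}\label{sizes}
4N_0\leq q\leq R^{O(1)}\quad\text{and}\quad q\leq R^{1/(18j)}|X|,
\end{equation}
and $\fc$, $\ff_\zeta$ and $Z$ satisfy the assumptions of Proposition \ref{long}.
From now on implied constants may depend on $S$.
Each character $\chi\theta_{1,\zeta}$ with $(\chi,\zeta)\in X\times\mu_R$ is even, trivial at $S$ and of order divisible by $R$.
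So it suffices to show for each $\pi=\pi_i$ that $L(\pi\otimes\chi\theta_{1,\zeta},1/2)$ vanishes for only $o(R|X|)$ pairs.

Write $\mathbb{E}_a$ for the average over $a\in\mathbb{F}_R^\ast$ and define
$$\mathcal{D}(\chi,\zeta)=\mathbb{E}_a\Big(L(\pi\otimes\chi\theta_{a,\zeta},1/2)\sum_{\No\fa\leq A}\frac{\beta(\fa)\,\chi\theta_{a,\zeta}(\fa)}{\No\fa^{1/2}}\Big).$$
The prime $R$ is unramified in $\Q_\pi$ and exceeds the order of $\chi$.
Hence the characters $\chi\theta_{a,\zeta}$, $a\in\mathbb{F}_R^\ast$, are conjugate over $\Q_\pi$.
By \eqref{conj}, the vanishing of $L(\pi\otimes\chi\theta_{1,\zeta},1/2)$ forces $\mathcal{D}(\chi,\zeta)=0$.
For a function $h$ on $X\times\mu_R$ put $\|h\|_\ast^2=(qR)^{-1}\sum|h(\chi,\zeta)|^2$.
We will prove that
\begin{equation}\label{variance}
\|\mathcal{D}-1\|_\ast^2\ll R^{-1/(9j)}.
\end{equation}
By \eqref{sizes} this bounds the number of zeros of $\mathcal{D}$ by $O(R^{-1/(18j)}\cdot R|X|)$, as required.

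\emph{Step 2: the approximate functional equation.}
The conductor in the functional equation of $\pi\otimes\psi$, $\psi=\chi\theta_{a,\zeta}$, is $Y^2$, where $Y$ is a constant multiple of $q\No\ff_\zeta$.
For every $u>0$ we have (see \cite{IK}, Section 5.2)
$$L(\pi\otimes\psi,1/2)=\sum_\fn\frac{\alpha(\fn)\psi(\fn)}{\No\fn^{1/2}}V\Big(\frac{u\No\fn}{Y}\Big)+\epsilon(\pi\otimes\psi)\sum_\fn\frac{\overline{\alpha(\fn)\psi(\fn)}}{\No\fn^{1/2}}V\Big(\frac{\No\fn}{uY}\Big).$$
The function $V$ depends only on $\pi_\infty$.
It satisfies $V(x)=1+O(x^{1/4})$, and all $x^iV^{(i)}(x)$ are bounded and rapidly decreasing.
The formula for local constants of unramified twists shows that
$$\epsilon(\pi\otimes\chi\theta_{a,\zeta})=\epsilon(\chi,\zeta)\cdot\epsilon_a\cdot\zeta^{2na},$$
where the first factor is independent of $a$, the second is independent of $\chi$ and $\zeta$, and both have absolute value one.
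The last factor is $\xi^a(l_\zeta^n)^2$ and comes from the primes above $l_\zeta$.

We take $u=\No\fa$ in the term indexed by $\fa$.
This gives $\mathcal{D}=\mathcal{D}_1+\epsilon(\chi,\zeta)\mathcal{D}_2$ with
\begin{align*}
\mathcal{D}_1&=\sum_{\No\fa\leq A}\frac{\beta(\fa)\chi(\fa)}{\No\fa^{1/2}}\sum_\fn\frac{\alpha(\fn)\chi(\fn)K_\zeta(\fa\fn)}{\No\fn^{1/2}}V\Big(\frac{\No(\fa\fn)}{Y}\Big),\\
\mathcal{D}_2&=\sum_{\No\fa\leq A}\frac{\beta(\fa)\chi(\fa)}{\No\fa^{1/2}}\sum_\fn\frac{\overline{\alpha(\fn)\chi(\fn)}K'_{\fa,\zeta}(\fn)}{\No\fn^{1/2}}V\Big(\frac{\No\fn}{Y\No\fa}\Big),
\end{align*}
where
$$K_\zeta=\mathbb{E}_a\,\theta_{a,\zeta}\quad\text{and}\quad K'_{\fa,\zeta}=\mathbb{E}_a\big(\epsilon_a\zeta^{2na}\theta_{a,\zeta}(\fa)\,\overline{\theta_{a,\zeta}}\big).$$
By \eqref{fourth} we have
\begin{equation}\label{moll}
\sum_{\No\fa\leq A}|\beta(\fa)|\No\fa^{-1/2}\ll R^{3/16}.
\end{equation}
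Choose a smooth partition of unity $1=P_0(x)+\sum_{N}P(x/N)$ on $\R_{>0}$, where $N$ runs through $N_0,2N_0,4N_0,\dots$, the function $P$ is fixed and supported in $[1,4]$, and $P_0$ vanishes beyond $4N_0$.
We insert it with $x=\No(\fa\fn)$ into $\mathcal{D}_1$ and with $x=\No\fn$ into $\mathcal{D}_2$.

\emph{Step 3: long sums.}
Since $qZ\gg R^{3/4}AY$, the terms with $N>qZ$ are negligible.
There remain $O(\log R)$ values of $N$.
For fixed $N$, $\fa$ and $\zeta$ the sum over $\fn$, or its complex conjugate, is of the form considered in Proposition \ref{long}.
Its length lies between $Z^{5C}$ and $qZ$, and $\|K\|^2\leq1/(R-1)$.
So its $\|\cdot\|_\ast$-norm is $O(R^{-1/2})$.
By \eqref{moll} all of these terms together have norm $O(R^{-1/4})$.

\emph{Step 4: the short part of $\mathcal{D}_2$.}
The maps $\zeta\mapsto\zeta^{2na}$ are distinct characters of $\mu_R$, and the factor coming from $\nu_\zeta$ does not depend on $a$.
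Thus
$$\frac1R\sum_\zeta|K'_{\fa,\zeta}(\fn)|^2\leq\frac{1}{R-1}$$
for all $\fa$ and $\fn$.
By Lemma \ref{short}, \eqref{fourth} and \eqref{moll} the part of $\mathcal{D}_2$ that involves $P_0$ has norm $O(R^{-1/4})$.

\emph{Step 5: the short part of $\mathcal{D}_1$.}
This part equals
$$\sum_\fm\frac{b(\fm)K_\zeta(\fm)\chi(\fm)}{\No\fm^{1/2}}V\Big(\frac{\No\fm}{Y}\Big)P_0(\No\fm),\qquad b(\fm)=\sum_{\fa\fn=\fm,\ \No\fa\leq A}\beta(\fa)\alpha(\fn).$$
The unit ideal contributes $1+O(R^{-1/4})$, and $b(\fm)=0$ for $1<\No\fm\leq A$.
We have $|K_\zeta(\fm)|\leq1$ always, and $|K_\zeta(\fm)|\leq1/(R-1)$ unless $\xi(\No\fm)=1$.
By the divisor bound $b$ satisfies the estimate \eqref{fourth} as well.
The Cauchy--Schwarz inequality and Lemma \ref{dirichlet} (c) therefore yield
$$\sum_{\No\fm\leq x}|b(\fm)K_\zeta(\fm)|^2\ll x^{1+\varepsilon}R^{-1/(8j)}\qquad(x\geq A).$$
By Lemma \ref{short} the terms with $\No\fm>A$ have squared norm $O(R^{\varepsilon-1/(8j)})$.
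This proves \eqref{variance}.
\end{proof}

\begin{Cor}\label{snv}
Hypothesis (SNV) of \cite{Ge} holds over every number field.
That is, given $\pi$ of weight $2$, a Hecke character $\eta$ with $\eta^2=1$ and a sign character $\epsilon$ of $F_\infty^\ast$, there is a Hecke character $\chi$ with $\chi_\infty=\epsilon$, trivial at all primes above $p$, such that $L(\pi\otimes\chi,1/2)L(\pi\otimes\eta\chi,1/2)\neq0$.
\end{Cor}
\begin{proof}
By weak approximation there is a character $\chi_0$ with $\chi_0^2=1$ that has the required local components.
Apply Theorem \ref{nonvan} to $\pi\otimes\chi_0$ and $\pi\otimes\eta\chi_0$.
\end{proof}

\section{Automorphic L-invariants}\label{autL}
Let $\pi$ be a cuspidal representation of weight $2$ that is Steinberg at the primes in a set $S=\{\p_1,\dots,\p_r\}$ of primes above $p$.
We put $d=|S_\infty|-1$ and $F_S=\prod_{\p\in S}F_\p$.

\subsection{Definition and known properties}\label{def}
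We recall the construction from Section 2 of \cite{Ge}.
Let $\St_\p(N)$ be the module of continuous $N$-valued functions on $\mathbb{P}^1(F_\p)$ modulo constants, and $\St_{S_0}=\bigotimes_{\p\in S_0}\St_\p(\Z)$ for $S_0\subseteq S$.
Let $\mathrm{Div}_0$ be the group of divisors of degree zero on $\mathbb{P}^1(F)$.
For a compact open subgroup $K\subseteq\GL_2(\A^{S,\infty})$ let $\mathcal{A}_K(S_0;N)$ be the space of functions
$$\GL_2(\A^{S,\infty})/K\longrightarrow\Hom(\St_{S_0}\otimes\mathrm{Div}_0,N)$$
with central character $\omega$.
For a sign character $\epsilon$ of $F_\infty^\ast$, composed with the determinant, put
$$\MS_K^i(S_0;N)^\epsilon=\HH^i(\PGL_2(F),\mathcal{A}_K(S_0;N)(\epsilon)).$$
These groups commute with flat extension of scalars.
Up to scaling there is a unique non-zero equivariant map
$$\phi^\epsilon\colon\pi^{S,\infty}\longrightarrow\varinjlim_K\MS_K^d(S;\C)^\epsilon.$$

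Let $\p\in S$ and let $\lambda\colon F_\p^\ast\to\Z_p$ be a continuous homomorphism.
Choose a continuous function $\Phi$ on $\GL_2(F_\p)$ with $\Phi\big(g\left(\begin{smallmatrix}t_1&u\\0&t_2\end{smallmatrix}\right)\big)=\Phi(g)+\lambda(t_1)$.
The cocycle $g\mapsto g\Phi-\Phi$ defines a class $b_\lambda\in\HH^1(\PGL_2(F_\p),\St_\p(\Z_p))$.
Bounded functionals on $\St_\p(\Z)$ are measures, so one can form the cup product with $b_\lambda$.
The $\LI$-invariant $\LI_\lambda(\pi,\p)^\epsilon\in\overline{\Q}_p$ is characterized by
\begin{equation}\label{Ldef}
\kappa\cup b_\lambda=\LI_\lambda(\pi,\p)^\epsilon\cdot\kappa\cup b_{\ord_\p}\quad\text{in }\varinjlim_K\MS_K^{d+1}(S-\{\p\};\overline{\Q}_p)^\epsilon
\end{equation}
for all $\kappa$ in the image of $\phi^\epsilon$.
It does not depend on $S$.
It extends to a linear form on the finite-dimensional space of continuous homomorphisms $\lambda\colon F_\p^\ast\to\overline{\Q}_p$, and takes the value $1$ at $\ord_\p$.
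We omit $\epsilon$ if it is trivial.

We use two further facts from \cite{Ge}, Sections 2.2 and 3.1.
If $\chi$ is a Hecke character with $\chi_\p=1$, then
\begin{equation}\label{twist}
\LI_\lambda(\pi\otimes\chi,\p)^{\epsilon\chi_\infty}=\LI_\lambda(\pi,\p)^\epsilon.
\end{equation}
If $E/F$ is cyclic and $\sigma\in\Gal(E/F)$ fixes $\PP\mid\p$, then
\begin{equation}\label{galois}
\LI_{\lambda\circ\sigma}(\pi_E,\PP)=\LI_\lambda(\pi_E,\PP).
\end{equation}
Here the base change $\pi_E$ is cuspidal of weight $2$ and Steinberg at all $\PP\mid\p$ (cf.~\cite{AC}).

\subsection{Stickelberger elements}
Fix a Hecke character $\rho$.
Let $\Sigma$ be a finite set of primes, disjoint from $S$, such that $S\cup\Sigma$ contains the primes above $p$ and those at which $\pi$, $\rho$ or $F/\Q$ ramify.
For $v\in\Sigma$ put $U_v=\OO_v^\ast\cap\ker\rho_v$.
Let $W\in\pi^{S,\infty}$ be the vector that has Kirillov function $\one_{U_v}$ at $v\in\Sigma$ and is the normalized spherical vector elsewhere.
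Let $K$ be its stabilizer in $\GL_2(\widehat{\OO}^S)$.
After rescaling, $\phi^{\rho_\infty}(W)$ comes from a class $\kappa\in\MS_K^d(S;O)^{\rho_\infty}$.
Here $O$ is the ring of integers of a finite extension of $\Q_p$, which we take to contain the values of $\rho$.

Fix a torsion-free subgroup $\Gamma\subseteq F^\ast$ of finite index that consists of totally positive elements.
We write $C_c$ for continuous functions with compact support, with the action $(tf)(x)=f(x/t)$.
Extension by zero identifies $C_c(F_S,\Z)$ with $\St_S$.
For a finite set $Q$ of primes outside $S\cup\Sigma$ let $U_Q\subseteq\I^{S,\infty}$ be the subgroup with components $U_v$ at $\Sigma$, $1+\q\OO_\q$ at $Q$ and $\OO_v^\ast$ elsewhere.
We have $\mn_Q^{-1}\ma(U_Q)\mn_Q\subseteq K$.
Evaluation at the points $\ma(t)\mn_Q$ and at the divisor $(0)-(\infty)$ therefore turns $\kappa$ into a class
$$\kappa_Q\in\HH^d\big(\Gamma,\Hom(C_c(F_S\times\I^{S,\infty}/U_Q,\Z),O)\big).$$

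The group $\Gamma$ has finitely many orbits on $\I^{S,\infty}/\widehat{\OO}^{S,\ast}$.
Their common stabilizer $\Gamma_S$, the group of $S$-units in $\Gamma$, is free abelian of rank $d+r$.
A generator of $\HH_{d+r}(\Gamma_S,\Z)$, placed on each orbit, gives by Shapiro's lemma a class $\vartheta^S$.
For the empty set we get a class $\vartheta$ in the same way:
$$\vartheta^S\in\HH_{d+r}(\Gamma,C_c(\I^{S,\infty}/\widehat{\OO}^{S,\ast},\Z)),\qquad\vartheta\in\HH_d(\Gamma,C_c(\I^\infty/\widehat{\OO}^\ast,\Z)).$$

Let $\Lambda$ be an $O$-algebra and $\psi\colon\I/F^\ast U_Q\to\Lambda^\ast$ a locally constant character with $\psi_\infty=\rho_\infty$.
Multiplication by $\psi$ is $\Gamma$-equivariant, and we define
$$\Theta_Q(\psi)=\langle\kappa_Q,\psi\vartheta\rangle\in\Lambda.$$
This is functorial in $\Lambda$.
For $\p\in S$ let $\iota_\p\colon C_c(F_\p^\ast/\OO_\p^\ast,\Z)\to C_c(F_\p,\Z)$ be the equivariant map that sends $\one_{\OO_\p^\ast}$ to $\one_{\p\OO_\p}$, and put $\iota=\bigotimes\iota_\p$.
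If $\rho_\p=1$ for all $\p\in S$, we also define
$$\Theta_Q^0=\langle\kappa_Q,\iota(\rho\vartheta)\rangle\in O.$$

We write $\gamma(s,\cdot)$ for Tate's local gamma factor with respect to $\ee$, and $a_\q$ for the usual Hecke eigenvalue of $\pi$ at $\q$, which is an integer of $\Q_\pi$.

\begin{Lem}[Interpolation]\label{interp}
There are constants $\Omega,\Omega^0\in\C^\ast$, independent of $Q$ and $\psi$, such that for complex-valued $\psi$ we have
\begin{align*}
\Theta_Q(\psi)&=\Omega\cdot\prod_{\p\in S}\gamma(0,\psi_\p^{-1})\cdot\prod_{\q\in Q}\mathcal{E}_\q(\psi_\q)\cdot L^{S\cup\Sigma}(\pi\otimes\psi,1/2),\\
\Theta_Q^0&=\Omega^0\cdot\prod_{\q\in Q}\mathcal{E}_\q(\rho_\q)\cdot L^{S\cup\Sigma}(\pi\otimes\rho,1/2).
\end{align*}
The factor $\mathcal{E}_\q(\psi_\q)$ depends only on $\pi_\q$, $\psi_\q$, $\ee_\q$ and $\varpi_\q$, and $\mathcal{E}_\q(1)=a_\q-1-\omega(\q)$.
\end{Lem}
\begin{proof}
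We use the standard description of modular symbols as Hecke integrals (see \cite{Sp} for totally real fields, and \cite{De} or \cite{Hi} in general).
Evaluating $\phi^{\rho_\infty}$ on translates of elements of $\St_S$ gives an embedding of $\pi^\infty$ into the compactly supported cohomology of degree $d+1$ of the locally symmetric spaces of $\GL_2$.
By the Eichler--Shimura--Harder isomorphism (cf.~\cite{Ha}) it is given, up to a scalar, by the rapidly decreasing differential forms attached to $\pi$.
Pairing with $\vartheta$ and $(0)-(\infty)$ amounts to integration over $\Gamma\backslash(\R_{>0}^{S_\infty}\times\I^\infty)$, with the measure for which $\prod_{\p\in S}\OO_\p^\ast\times U_Q$ has volume one.
So both quantities are, up to a fixed non-zero constant, values at $s=1/2$ of Euler products
$$\prod_{v\nmid\infty}\int_{F_v^\ast}W_v(\ma(t))\,\psi_v(t)\,|t|^{s-1/2}\,d^\ast t,$$
with $\psi=\rho$ in the second case.
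It remains to compute the local integrals.

At $v\in\Sigma$ the integral equals $1$.
Outside $S\cup\Sigma\cup Q$ it equals the local $L$-factor $L_v$.
At $\q\in Q$ we define $\mathcal{E}_\q$ as its quotient by $L_\q$.
If $\psi_\q=1$, the integral is $-1+(\No\q-1)(L_\q-1)$, and $L_\q^{-1}=1-(a_\q-\omega(\q))/\No\q$.
This gives the stated value of $\mathcal{E}_\q(1)$.

At $\p\in S$ the vector $f\in C_c(F_\p,\Z)\otimes\C$ has Kirillov function
$$t\longmapsto\int f(x/t)\ee(x)\,dx=|t|\hat f(t).$$
So the local integral is Tate's integral $Z(\hat f,\psi_\p,1)$.
For $f=\psi_\p\one_{\OO_\p^\ast}$ it equals $\gamma(0,\psi_\p^{-1})$ by the local functional equation.
For $f=\one_{\p\OO_\p}$ and $\psi_\p=1$ it is a positive constant.
\end{proof}

Note that $\gamma(0,\psi_\p^{-1})$ is finite and vanishes only for $\psi_\p=1$.

\subsection{Leading terms}
The following is a version of the leading term formulas of \cite{Sp}, \cite{BG} and \cite{Be}.
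We need it with no loss of precision as $Q$ varies.
The cocycles in the proof are those of \cite{Sp} and \cite{DS}.

\begin{Pro}\label{leading}
Assume that $\rho_\p=1$ for all $\p\in S$.
Let $\lambda_i\colon F_{\p_i}^\ast\to\Z_p$ be continuous homomorphisms and $\Lambda=(O/p^n)[T]/(T^{r+1})$.
Let $\psi\colon\I/F^\ast F_\infty^\ast U_Q\to1+T\Lambda$ be a locally constant character with $\psi_{\p_i}\equiv1+\lambda_iT\bmod T^2$ for all $i$.
Then
$$\Theta_Q(\rho\psi)=\Big(\Theta_Q^0\prod_{i=1}^r\LI_{\lambda_i}(\pi,\p_i)^{\rho_\infty}\Big)\cdot T^r,$$
and the expression in brackets lies in $O$.
\end{Pro}
\begin{proof}
Write $\OO_i=\OO_{\p_i}$.
Consider the cocycles $\delta_i(t)=\one_{\OO_i}-\one_{t\OO_i}$ on $F_{\p_i}^\ast$ with values in $C_c(F_{\p_i}^\ast/\OO_i^\ast,\Z)$.
For a suitable choice of the sign of $\vartheta^S$ we have
\begin{equation}\label{cap}
\vartheta=(\delta_1\cup\dots\cup\delta_r)\cap\vartheta^S.
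\end{equation}
Indeed, the cup product is the pullback, under the valuations, of a generator of $\HH^r(\Z^r,\Z[\Z^r])$.
This generator is Poincar\'e dual to a point.
The image of $\Gamma_S$ in $\Z^r$ has finite index, and the restriction of the generator to it is dual to a sum of points, one for each coset.
Since the kernel of $\Gamma_S\to\Z^r$ is the group of units in $\Gamma$, we get \eqref{cap}.

Next, we restrict $b_{\lambda_i}$ to the torus.
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ take $\Phi(g)=\lambda_i(c)$ if $a/c\in\OO_i$ and $\Phi(g)=\lambda_i(a)$ otherwise.
Modulo constants $\ma(t)\Phi-\Phi$ is the function
$$z_{\lambda_i}(t)=\lambda_i\cdot(\one_{\OO_i}-\one_{t\OO_i})+\lambda_i(t)\one_{t\OO_i}\in C_c(F_{\p_i},\Z_p).$$
We put
$$I(\lambda_1,\dots,\lambda_r)=\langle\kappa_Q,(z_{\lambda_1}\cup\dots\cup z_{\lambda_r})\cap\rho\vartheta^S\rangle\in O.$$
This is the value at $\kappa\cup b_{\lambda_1}\cup\dots\cup b_{\lambda_r}$ of an $O$-linear form that does not depend on the $\lambda_i$.
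Cup products at different primes anticommute.
So we may apply \eqref{Ldef} at one prime after the other and obtain
$$I(\lambda_1,\dots,\lambda_r)=I(\ord_{\p_1},\dots,\ord_{\p_r})\prod_i\LI_{\lambda_i}(\pi,\p_i)^{\rho_\infty}.$$
Evaluating at units and at a uniformizer shows that $z_{\ord_{\p_i}}=\iota_{\p_i}\circ\delta_i$.
Hence $I(\ord_{\p_1},\dots,\ord_{\p_r})=\Theta_Q^0$ by \eqref{cap}.

Finally, write $\psi_i=\psi_{\p_i}$.
By \eqref{cap} we have
$$\rho\psi\vartheta=(\psi_1\delta_1\cup\dots\cup\psi_r\delta_r)\cap\rho\psi\vartheta^S.$$
Here $\psi_i\delta_i$ is a cocycle with values in $C_c(F_{\p_i},\Lambda)$ for the action twisted by $\psi_i$.
The action on the last factor is twisted by $\psi^{S,\infty}$, and the product of all twists is trivial on $\Gamma$.
Subtracting the coboundary $t\mapsto\one_{\OO_i}-\psi_i(t)\one_{t\OO_i}$ from $\psi_i\delta_i$ leaves the cocycle
$$t\longmapsto(\psi_i-1)(\one_{\OO_i}-\one_{t\OO_i})+(\psi_i(t)-1)\one_{t\OO_i}.$$
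It is congruent to $Tz_{\lambda_i}$ modulo $T^2$.
Since $T^{r+1}=0$ and $\psi\equiv1\bmod T$, we conclude that $\Theta_Q(\rho\psi)=I(\lambda_1,\dots,\lambda_r)T^r$.
\end{proof}

\section{Base change}\label{bc}
Let $\pi$ be a cuspidal representation of weight $2$ over $F$ that is Steinberg at $\p\mid p$.

\subsection{Artin formalism}
Let $E/F$ be cyclic of prime degree $\ell$, cut out by the Hecke character $\eta$.

\begin{Pro}\label{artin}
There is a constant $c\neq0$ such that
$$\prod_{\PP\mid\p}\LI_{\lambda\circ\No_{E_\PP/F_\p}}(\pi_E,\PP)=c\prod_{\substack{0\leq i<\ell\\ \eta_\p^i=1}}\LI_\lambda(\pi,\p)^{\eta_\infty^i}$$
for all continuous homomorphisms $\lambda\colon F_\p^\ast\to\overline{\Q}_p$.
\end{Pro}
\begin{proof}
\emph{Step 1: twisting.}
Let $\mathbb{F}$ be the residue field of the completion of $\Q_\pi$ in $\overline{\Q}_p$.
Choose a large prime $R\nmid\ell p(|\mathbb{F}|^2-1)$.
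Theorem \ref{nonvan} provides an even character $\chi$ of order divisible by $R$ with $\chi_\p=1$ and
$$L(\pi\otimes\chi\eta^i,1/2)\neq0\quad\text{for }0\leq i<\ell.$$
Let $\q\nmid p$ be a prime at which $\pi$ and $\chi$ are unramified.
For $\pi\otimes\chi$ we have
$$\mathcal{E}_\q(1)=a_\q\chi(\q)-1-\omega(\q)\chi(\q)^2.$$
If this is not a $p$-adic unit, the reduction of $\chi(\q)$ lies in the quadratic extension of $\mathbb{F}$.
Hence $\mathcal{E}_\q(1)$ is a unit whenever $R$ divides the order of $\chi(\q)$.
By \eqref{twist} we may replace $\pi$ by $\pi\otimes\chi$, and we do so.

Fix a set $\Sigma$ that is large enough for $\pi$, $\eta$ and $E/\Q$.
Let $\Theta_{i,Q}$ denote the Stickelberger elements of $\pi$ for $S=\{\p\}$ and $\rho=\eta^i$.
Let $\Theta_{E,Q}$ denote those of $\pi_E$ for $\rho=1$, formed with the primes above $\p$, $\Sigma$ and $Q$.
The classes $\kappa$ are chosen once and for all, with a common coefficient ring $O$.

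\emph{Step 2: an identity in a group ring.}
Let $Q$ be a set of primes that split in $E$.
At the primes above $\q\in Q$ we use the uniformizer $\varpi_\q$.
We claim that there is a constant $c_0\neq0$, independent of $Q$, such that
\begin{equation}\label{factor}
\Theta_{E,Q}(\psi\circ\No_{E/F})=c_0\prod_{i=0}^{\ell-1}\Theta_{i,Q}(\eta^i\psi)
\end{equation}
for all even Hecke characters $\psi$ that are unramified outside $Q\cup\{\p\}$ and tame at $Q$.
To see this, compare the factors in Lemma \ref{interp}.
The partial $L$-functions on both sides agree.
So do the factors at $Q$, since $\eta_\q=1$ for $\q\in Q$.
By the inductivity of local factors (see \cite{Ta}, Section 3) the gamma factors above $\p$ agree up to Langlands' constant, which does not depend on $\psi$.

Enlarge $O$ and fix $h\geq0$ such that $p^hc_0\in O$.
Let $g\in\{1,\ell\}$ be the number of primes above $\p$.
It equals the number of $i$ with $\eta_\p^i=1$.
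Let $\lambda\colon F_\p^\ast\to w\Z_p$ be a continuous homomorphism and $n\geq1$.
We apply Lemma \ref{extend} to $\chi$ with $m=n+g$ and obtain $Q$ and $\tilde\lambda$.
Let $G$ be a cyclic group of order $p^m$ with generator $\sigma$.
The character $\psi=\sigma^{\tilde\lambda}$ with values in $O[G]^\ast$ is tame at $Q$.
After multiplication by $p^h$ the identity \eqref{factor} holds for $\psi$ in $O[G]$, because it holds after applying any character of $G$.

\emph{Step 3: leading terms.}
By our choice of $m$ there is a homomorphism
$$O[G]\longrightarrow(O/p^n)[T]/(T^{g+1}),\quad\sigma\longmapsto1+T.$$
It sends $\psi_\p$ to a character that is congruent to $1+\lambda T$ modulo $T^2$.
Put $u=\prod_{\q\in Q}\mathcal{E}_\q(1)$, which is a unit by Step 1.
By Lemma \ref{interp} and Step 1 there are \emph{non-zero} numbers $B_E$ and $B_i$, independent of $n$, $\lambda$ and $Q$, such that
$$\Theta_{E,Q}^0=u^\ell B_E,\qquad uB_i=\begin{cases}\Theta_{i,Q}^0&\text{if }\eta_\p^i=1,\\ \Theta_{i,Q}(\eta^i)&\text{otherwise.}\end{cases}$$
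We apply Proposition \ref{leading} with $r=g$ to the left hand side of \eqref{factor}.
On the right hand side we apply it with $r=1$ to the $g$ factors with $\eta_\p^i=1$.
The other factors are congruent to $uB_i$ modulo $T$.
Comparing the coefficients of $T^g$ we get
$$p^hu^\ell\Big(B_E\prod_{\PP\mid\p}\LI_{\lambda\circ\No}(\pi_E,\PP)-c_0\prod_{i=0}^{\ell-1}B_i\prod_{\eta_\p^i=1}\LI_\lambda(\pi,\p)^{\eta_\infty^i}\Big)\in p^nO.$$
The expression in brackets does not depend on $n$, so it vanishes.
This proves the formula for $w\Z_p$-valued $\lambda$, with $c=c_0B_E^{-1}\prod_iB_i$.
These $\lambda$ are Zariski dense, and both sides are polynomials in $\lambda$.
\end{proof}

\begin{Cor}\label{nonsplit}
If $\PP$ is the only prime of $E$ above $\p$, then
$$e(\PP/\p)\cdot\LI_\lambda(\pi_E,\PP)=\LI_{\lambda|F_\p^\ast}(\pi,\p)$$
for all continuous homomorphisms $\lambda\colon E_\PP^\ast\to\overline{\Q}_p$.
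\end{Cor}
\begin{proof}
Both products in Proposition \ref{artin} have a single factor.
Evaluating at $\ord_\p$ shows that $c$ is the inertia degree $f(\PP/\p)$.
By \eqref{galois} we obtain
$$\ell\cdot\LI_\lambda(\pi_E,\PP)=\LI_{\lambda\circ\No}(\pi_E,\PP)=f(\PP/\p)\cdot\LI_{\lambda|F_\p^\ast}(\pi,\p).$$
The claim follows since $\ell=e(\PP/\p)f(\PP/\p)$.
\end{proof}

\subsection{The main theorem}
We can now remove the sign by passing to a totally imaginary field, as in \cite{Ge}.

\begin{Thm}[Independence of the sign]\label{sign}
The invariant $\LI_\lambda(\pi,\p)^\epsilon$ does not depend on $\epsilon$.
\end{Thm}
\begin{proof}
Choose a totally imaginary quadratic extension $E/F$ in which $\p$ is inert, and an extension $\lambda'$ of $\lambda$ to $E_\p^\ast$.
Let $\chi$ be a Hecke character of $F$ with $\chi_\p=1$ and $\chi_\infty=\epsilon$.
There are no non-trivial signs over $E$.
So \eqref{twist} and Corollary \ref{nonsplit} give
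\begin{align*}
\LI_\lambda(\pi,\p)^\epsilon=\LI_\lambda(\pi\otimes\chi,\p)&=\LI_{\lambda'}(\pi_E\otimes(\chi\circ\No_{E/F}),\p)\\
&=\LI_{\lambda'}(\pi_E,\p)=\LI_\lambda(\pi,\p).\qedhere
\end{align*}
\end{proof}

We call a finite extension $E/F$ \emph{solvable} if its Galois closure has solvable Galois group.
A \emph{base change} of $\pi$ to $E$ is a cuspidal representation $\pi_E$ of weight $2$ whose local parameters at almost all primes are the restrictions of those of $\pi$.
If $E/F$ is a tower of cyclic extensions, for instance if it is solvable and Galois, then $\pi_E$ exists and is Steinberg at all primes above $\p$ (cf.~\cite{AC}).

\begin{Thm}[Solvable base change]\label{main}
Let $E/F$ be a solvable extension of number fields and $\PP\mid\p$ a prime of $E$.
Let $\pi_E$ be a base change of $\pi$ that is Steinberg at $\PP$.
For all continuous homomorphisms $\lambda\colon E_\PP^\ast\to\overline{\Q}_p$ and all signs $\epsilon$ and $\epsilon'$ we have
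$$e(\PP/\p)\cdot\LI_\lambda(\pi_E,\PP)^{\epsilon'}=\LI_{\lambda|F_\p^\ast}(\pi,\p)^\epsilon.$$
\end{Thm}
\begin{proof}
By Theorem \ref{sign} we may ignore the signs.
Suppose first that $E/F$ is cyclic of prime degree $\ell$.
By Corollary \ref{nonsplit} we may assume that $\p$ splits.
Then Proposition \ref{artin} is an identity
$$\prod_{\PP\mid\p}\LI_\lambda(\pi_E,\PP)=c\cdot\LI_\lambda(\pi,\p)^\ell$$
between products of linear forms in $\lambda$.
By unique factorization all of these forms are proportional.
They are equal because they take the value $1$ at $\ord_\p$.

The assertion is transitive in towers, so it holds for solvable Galois extensions.
In general, let $M$ be the Galois closure of $E/F$.
By strong multiplicity one $\pi$ and $\pi_E$ have the same base change to $M$.
Extend $\lambda$ to the multiplicative group of a completion of $M$ above $\PP$, and apply the Galois case to $M/F$ and to $M/E$.
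\end{proof}

\begin{Rem}
The isomorphism $\C\cong\overline{\Q}_p$ was arbitrary.
Hence the theorem holds for every $p$-adic embedding of $\Q_\pi$, and therefore for the $\LI$-invariants of \cite{Ge}, which lie in $\overline{\Q}_p\otimes\Q_\pi$.
It says that an automorphic period of $\pi$ at $\p$ in the sense of \cite{Ge} is also an automorphic period of $\pi_E$ at $\PP$.
\end{Rem}

\section{Conclusions}
Write $\LI^{\mathrm{cyc}}$ for the $\LI$-invariant attached to $\log_p$ composed with the norm to $\Q_p$.
The restriction of $\log_p\circ\No_{E_\PP/\Q_p}$ to $F_\p^\ast$ is $[E_\PP:F_\p]\cdot\log_p\circ\No_{F_\p/\Q_p}$.
So Theorem \ref{main} has the following special case.

\begin{Cor}[Base change conjecture]\label{cyc}
In the situation of Theorem \ref{main} we have
$$\LI^{\mathrm{cyc}}(\pi_E,\PP)=f(\PP/\p)\cdot\LI^{\mathrm{cyc}}(\pi,\p).$$
\end{Cor}

\begin{Rem}
The conjecture at the end of Section 3.2 of \cite{Ge} is stated with the factor $e(\PP/\p)f(\PP/\p)$.
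That factor is correct if $\LI^{\mathrm{cyc}}(\pi_E,\PP)$ is formed with the valuation extending $\ord_\p$.
For normalized valuations the ramification index has to be omitted, just as for Tate periods.
\end{Rem}

We call an elliptic curve $A$ modular if its $L$-function agrees, Euler factor by Euler factor, with that of a cuspidal representation $\pi_A$ of weight $2$.

\begin{Cor}[Comparison with Tate periods]\label{tate}
Let $E$ be a solvable extension of a totally real field $F$, and let $A/E$ be a modular elliptic curve.
Assume that $j(A)$ is the $j$-invariant of a modular elliptic curve over $F$.
Let $\PP\mid p$ be a prime of split multiplicative reduction with Tate period $q_{A,\PP}$.
Then
$$\LI_\lambda(\pi_A,\PP)^\epsilon=\frac{\lambda(q_{A,\PP})}{\ord_\PP(q_{A,\PP})}$$
for all $\lambda$ and all $\epsilon$.
\end{Cor}
\begin{proof}
Let $\p$ be the prime of $F$ below $\PP$.
After a quadratic twist we find a modular curve $A_0/F$ with $j(A_0)=j(A)$ and split multiplicative reduction at $\p$.
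Its Tate period is $q_{A,\PP}$.
The curve $A$ is the twist of $A_0/E$ by a character $\chi$ with $\chi^2=1$ and $\chi_\PP=1$.
So $\pi_A\otimes\chi$ is a base change of $\pi_{A_0}$.
By Theorem 3.7 of \cite{Sp2} (see also \cite{GR}) the asserted formula holds for $A_0$ at $\p$.
These references use cohomology without supports, which has the same cuspidal part and gives the same $\LI$-invariants.
Now apply Theorem \ref{main} and \eqref{twist}.
\end{proof}

Suppose that $A$ is $p$-ordinary, and let $L_p(A,s)$ be its cyclotomic $p$-adic $L$-function from \cite{De}.
We normalize it, and the modified Euler factors $e_\PP(A)$, as in \cite{Ge}.
Let $S_p(A)$ be the set of split multiplicative primes above $p$ and $r=|S_p(A)|$.

\begin{Cor}[Exceptional zero conjecture]
Let $A/E$ be a $p$-ordinary elliptic curve as in Corollary \ref{tate}.
Then $L_p(A,s)$ vanishes to order at least $r$ at $s=0$, and
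$$L_p^{(r)}(A,0)=r!\prod_{\PP\in S_p(A)}\frac{\log_p\No_{E_\PP/\Q_p}(q_{A,\PP})}{\ord_\PP(q_{A,\PP})}\prod_{\substack{\PP\mid p\\ \PP\notin S_p(A)}}e_\PP(A)\cdot L(A,1).$$
If $j(A)\in\Q$ and $L(A,1)\neq0$, the order of vanishing is exactly $r$.
\end{Cor}
\begin{proof}
By \cite{De} and Theorem 4.17 of \cite{Be} the first assertion holds with the invariants $\LI^{\mathrm{cyc}}(\pi_A,\PP)$ in the first product (see also \cite{Ge}, Section 3.2).
Corollary \ref{tate} identifies them with the arithmetic ones.
The factors $e_\PP(A)$ in the second product are non-zero.
If $j(A)\in\Q$, the Tate periods lie in $\Q_p$ and are transcendental by \cite{BDGP}, so their logarithms are non-zero as well.
\end{proof}

\end{document}
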